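\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of boundedness in a singular chemotaxis\\
urban crime model with logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Xiang, and also Le, recently proved that strong quadratic damping
excludes blow-up in the urban crime model
\[
\left\{
\begin{aligned}
&u_t=\Delta u-\chi\nabla\cdot(u\nabla\ln v)-uv+ru-\mu u^2+h_1,\\
&v_t=\Delta v-v+uv+h_2,
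\end{aligned}
\right.
\]
posed with no-flux boundary conditions in a smooth bounded domain of $\R^n$.
We give a short proof of this theorem. The function
$z=1+u+(1+\frac\chi2)|\nabla\ln v|^2$ satisfies a scalar parabolic
inequality, and a single test of that inequality bounds $\int_\Om v^2z^p$
for every large $p$. The argument needs neither convexity of the domain nor a
bound for $\nabla h_2$. It applies whenever
$\mu>\frac{n\chi^2}{4(\chi+2)}$. This threshold lies below that of Li and
Xiang and tends to zero with $\chi$, which answers a question of theirs.
\end{abstract}

\section{Introduction and main results}

This paper concerns the initial-boundary value problem (IBVP)
\begin{equation}\label{eq-ibvp}
\left\{
\begin{aligned}
&u_t=\Delta u-\chi\nabla\cdot(u\nabla\ln v)-uv+ru-\mu u^2+h_1,
 &&x\in\Om,\ t>0,\\
&v_t=\Delta v-v+uv+h_2,&&x\in\Om,\ t>0,\\
&\partial_\nu u=\partial_\nu v=0,&&x\in\partial\Om,\ t>0,\\
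&u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&&x\in\Om,
\end{aligned}
\right.
\end{equation}
in a smooth bounded domain $\Om\subset\R^n$ with outer unit normal $\nu$.
For $r=\mu=0$ and $\chi=2$, this is the burglary model of Short
\textit{et al.}\ \cite{Short}. Offenders, with density $u$, drift towards
places of high attractiveness $v$, and each offence makes its location more
attractive. The functions $h_1$ and $h_2$ are external supplies of offenders
and of attractiveness.

Without the logistic term, global classical solutions are known to exist for
$n=1$ (\cite{RW}), and for $n\ge2$ when $\chi<\frac2n$ (\cite{Freitag}).
Heihoff \cite{Heihoff} added the logistic term. In two dimensions he obtained
generalized solutions for quadratic damping and classical solutions for
superquadratic damping. Li and Xiang \cite[Theorem 1.1]{LX} then proved that
quadratic damping gives global bounded classical solutions in every dimension,
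provided that $\mu$ exceeds an explicit function of $\chi$ and $n$.
Le \cite{Le} proved a result of the same kind under stronger assumptions on
$h_2$, with a threshold larger than $n^{12n+3}$. Both proofs use a functional
of the form
\begin{equation}\label{eq-old}
\int_\Om v^su^p+\int_\Om v^s|\nabla\ln v|^{2p},
\end{equation}
with $s>1$ in \cite{LX} and $s=1$ in \cite{Le}. The two integrals are
estimated separately. The terms that couple them are then absorbed by means of
weighted inequalities between $\nabla v$ and $D^2v$, and by taking $\mu$ large.

A more direct route is known for the Keller--Segel system
\begin{equation}\label{eq-ks}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+ru-\mu u^2,\qquad v_t=\Delta v-v+u.
\end{equation}
Winkler \cite{W-CPDE} observed that $u+\frac\chi2|\nabla v|^2$ satisfies a
scalar parabolic inequality, so that the maximum principle gives boundedness in
convex domains when $\mu>\frac{n\chi}4$. Jiang \cite{Jiang} extended this to
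unequal diffusion rates. Fuest \cite{Fuest} used integrals of
$(u+c|\nabla v|^2)^p$, among other functionals, to lower the threshold in
domains that need not be convex. Our purpose is to show that Winkler's
cancellation has a counterpart for \eqref{eq-ibvp}, and that it makes the
coupling estimates in \cite{LX,Le} unnecessary.

As in \cite{LX}, the data are assumed to satisfy
\begin{gather}
u_0\in C^0(\Omb),\quad v_0\in W^{1,\infty}(\Om),\quad
u_0>0\ \text{ and }\ v_0>0\ \text{ on }\Omb,\label{eq-init}\\
0\le h_i\in C^1(\Omb\times[0,\infty))\cap L^\infty(\Om\times(0,\infty)),
\quad i=1,2.\label{eq-h}
\end{gather}

\begin{theorem}\label{th-main}
Let $n\ge2$, $\chi>0$ and $r\in\R$, assume \eqref{eq-init} and \eqref{eq-h},
and suppose that
\begin{equation}\label{eq-mu}
\mu>\mu_0(\chi,n):=\frac{n\chi^2}{4(\chi+2)}.
\end{equation}
Then the IBVP \eqref{eq-ibvp} has exactly one global classical solution with
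\[
0<u,v\in C^0(\Omb\times[0,\infty))\cap C^{2,1}(\Omb\times(0,\infty)).
\]
If in addition
\begin{equation}\label{eq-h2}
\inf_{t>0}\int_\Om h_2(x,t)\,dx>0,
\end{equation}
then there is $C>0$ such that
\begin{equation}\label{eq-bound}
\|u(\cdot,t)\|_{L^\infty}+\|v^{-1}(\cdot,t)\|_{L^\infty}
+\|v(\cdot,t)\|_{W^{1,\infty}}\le C\qquad\text{for all }t>0.
\end{equation}
\end{theorem}

\begin{remark}[Notes on the threshold and on the method]\
\begin{itemize}
\item[(R1)] For all $\chi$ and $n$, the number $\mu_0$ is smaller than the
threshold of Li and Xiang; see Remark \ref{rem-compare}. Hence Theorem
\ref{th-main} contains \cite[Theorem 1.1]{LX}. For the original value
$\chi=2$, condition \eqref{eq-mu} reads $\mu>\frac n4$, whereas the sufficient
values computed in \cite{LX} for $n=2,3$ exceed $2\cdot10^4$. Also
$\mu_0(0,n)=0$, as asked for in \cite[Remark 1.1 (R2)]{LX}. The further
results of \cite{LX}, on convergence and on generalized solutions, are not
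treated here.

\item[(R2)] The proof follows the single functional
\[
\int_\Om v^2z^p,\qquad z=1+u+\Big(1+\frac\chi2\Big)|\nabla\ln v|^2.
\]
A power of $v$ serves as a weight, as it does in \eqref{eq-old}. The
difference is that $u$ and $|\nabla\ln v|^2$ are added \emph{before} the
$p$-th power is taken. With the coefficient $1+\frac\chi2$, the terms
containing $\nabla u\cdot\nabla\ln v$ cancel, up to a drift
$2\nabla\ln v\cdot\nabla z$ of the kind familiar from Li--Yau estimates
\cite{LY}. The weight $v^2$ puts this drift in divergence form.

\item[(R3)] In contrast to \eqref{eq-ks}, the scalar inequality has no term
that damps the gradient part of $z$. The time derivative of the weight supplies
one, namely $-2|\nabla\ln v|^2$, at the cost of a growth term $2u$. This cost
does not depend on $p$, while the logistic dissipation is proportional to $p$.
We can therefore absorb it by enlarging $p$ instead of $\mu$. Since $p$ is
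large, no bootstrap is needed afterwards.
\end{itemize}
\end{remark}

Section \ref{se-proof} contains the proof. The letter $C$ denotes positive
constants that may change from line to line. They may depend on $\Om$, the
parameters, the data and the exponent $p$, but not on $t$. We write
$\|\cdot\|_{L^p}$ for $\|\cdot\|_{L^p(\Om)}$ and omit $dx$ and $dS$.

\section{Global existence and boundedness}\label{se-proof}

We first recall some linear facts, valid in any smooth bounded domain. The
Neumann heat semigroup $(e^{t\Delta})_{t\ge0}$ has a kernel that is continuous
and strictly positive on $\Omb\times\Omb\times(0,\infty)$. For
$m\in(n,\infty)$, $\theta:=\frac12+\frac n{2m}<1$ and $t>0$, it satisfies
\begin{equation}\label{eq-sg}
\begin{gathered}
\|e^{t\Delta}\varphi\|_{W^{1,\infty}}\le C(1+t^{-\theta})\|\varphi\|_{L^m},
\qquad
\|e^{t\Delta}\nabla\cdot\Phi\|_{L^\infty}\le C(1+t^{-\theta})\|\Phi\|_{L^m},\\
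\|e^{t\Delta}\varphi\|_{W^{1,\infty}}\le C\|\varphi\|_{W^{1,\infty}},
\end{gathered}
\end{equation}
where $\Phi\in C^1(\Omb;\R^n)$ and $\Phi\cdot\nu=0$ on $\partial\Om$. See
\cite[Lemma 1.3]{W-JDE} and \cite[Lemma 2.1]{Cao} for the first line, and
\cite[Chapter 3]{Wang} or \cite{Sturm} for the second. Moreover, by
\cite[Lemma 4.2]{MS}, every $\varphi\in C^2(\Omb)$ with
$\partial_\nu\varphi=0$ on $\partial\Om$ satisfies
\begin{equation}\label{eq-curv}
\partial_\nu|\nabla\varphi|^2\le C(\Om)|\nabla\varphi|^2
\quad\text{on }\partial\Om.
\end{equation}

The next two lemmas are standard for this model and also appear in
\cite{LX,Le}. We include their proofs.

\begin{lemma}\label{le-local}
There are $\Tm\in(0,\infty]$ and a unique classical solution of
\eqref{eq-ibvp} with
$0<u,v\in C^0(\Omb\times[0,\Tm))\cap C^{2,1}(\Omb\times(0,\Tm))$ such that
\begin{equation}\label{eq-ext}
\Tm=\infty\quad\text{or}\quad
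\limsup_{t\nearrow\Tm}
\big(\|u(\cdot,t)\|_{L^\infty}+\|v(\cdot,t)\|_{W^{1,\infty}}\big)=\infty.
\end{equation}
It satisfies $v\ge e^{-t}\min v_0$ and
$v\in L^\infty_{\rm loc}([0,\Tm);W^{1,\infty}(\Om))$. Furthermore,
$\nabla v_t$ is continuous on $\Omb\times(0,\Tm)$, and
$v(\cdot,t)\in W^{3,q}(\Om)$ for all $t\in(0,\Tm)$ and $q<\infty$.
\end{lemma}

\begin{proof}
We use the local theory in \cite[Lemma 3.1]{BBTW} for the Neumann problem
\[
u_t=\Delta u-\nabla\cdot(uS\nabla v)+f,\qquad v_t=\Delta v-v+g.
\]
Let $S$ be a smooth function and $f,g$ locally Lipschitz functions of
$(x,t,u,v)$, with $f\ge0$ at $u=0$ and $g\ge0$ at $v=0$, and let $q>n$. That
lemma gives a unique maximal nonnegative classical solution with
$v\in L^\infty_{\rm loc}([0,\Tm);W^{1,q}(\Om))$, and states that
$\|u\|_{L^\infty}+\|v\|_{W^{1,q}}$ is unbounded if $\Tm<\infty$.

Take $f=-uv+ru-\mu u^2+h_1$, $g=uv+h_2$, and a smooth $S(t,v)$ that equals
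$\chi/v$ for $v\ge e^{-t}\min v_0$. Since $v_t\ge\Delta v-v$, comparison gives
$v\ge e^{-t}\min v_0$, so $(u,v)$ solves \eqref{eq-ibvp}. The function $u$ is
positive for small $t$ by continuity, and stays positive by comparison. The
local $W^{1,\infty}$-bound follows from \eqref{eq-sg} and
\begin{equation}\label{eq-duh}
v(\cdot,t)=e^{t(\Delta-1)}v_0
+\int_0^te^{(t-s)(\Delta-1)}(uv+h_2)(\cdot,s)\,ds.
\end{equation}
Both of these bounds for $v$ hold for any positive classical solution of
\eqref{eq-ibvp}, so the cited uniqueness applies to all such solutions.

Finally, $F:=uv-v+h_2$ belongs to $C^1(\Omb\times(0,\Tm))$. We apply parabolic
$L^q$-estimates \cite[Chapter IV]{LSU} to time difference quotients of
$v_t=\Delta v+F$, after a cut-off in time. This gives
$v_t\in W^{2,1}_q(\Om\times(\tau,T))$ for $0<\tau<T<\Tm$ and all $q<\infty$.
Hence $\nabla v_t$ is continuous, and elliptic regularity for $\Delta v=v_t-F$
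yields $v(\cdot,t)\in W^{3,q}(\Om)$.
\end{proof}

To prove global existence and boundedness together, we assume from now on that
\begin{equation}\label{eq-alt}
\Tm<\infty\quad\text{or}\quad\eqref{eq-h2}\text{ holds},
\end{equation}
and we derive bounds that are uniform on $(0,\Tm)$. In the first case the
constants may depend on $\Tm$.

\begin{lemma}\label{le-basic}
Under \eqref{eq-alt}, there are $\eta>0$ and $C>0$ such that
\[
\min_{\Omb}v(\cdot,t)\ge\eta\quad\text{and}\quad\int_\Om v(\cdot,t)\le C
\qquad\text{for all }t\in(0,\Tm).
\]
\end{lemma}

\begin{proof}
On bounded time intervals the lower bound follows from $v\ge e^{-t}\min v_0$.
If $\Tm=\infty$, then \eqref{eq-h2} holds. Let $\gamma>0$ be the minimum of the
heat kernel on $\Omb\times\Omb\times[1,2]$. Keeping only $s\in(t-2,t-1)$ in
\eqref{eq-duh}, we get $v\ge e^{-2}\gamma\inf_{s>0}\int_\Om h_2(\cdot,s)>0$
for $t\ge2$. The second bound follows from
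\[
\frac d{dt}\int_\Om(u+v)+\int_\Om(u+v)
=\int_\Om\big((r+1)u-\mu u^2+h_1+h_2\big)\le C.\qedhere
\]
\end{proof}

\subsection{\textit{A-priori} estimates for a combined quantity}

Put
\[
w:=\ln v,\qquad k:=\frac{h_2}v,\qquad a:=1+\frac\chi2,\qquad
z:=1+u+a|\nabla w|^2.
\]
Then $0\le k\le C$ by Lemma \ref{le-basic}, $\partial_\nu w=0$ on
$\partial\Om$, and
\begin{equation}\label{eq-w}
w_t=\Delta w+|\nabla w|^2+u-1+k.
\end{equation}
By Lemma \ref{le-local}, $z\in C^1(\Omb\times(0,\Tm))$ and
$z(\cdot,t)\in W^{2,q}(\Om)$ for all $q<\infty$, which justifies the
computations below. The first of them is the cancellation described in (R2).

\begin{lemma}\label{le-z}
If \eqref{eq-mu} holds, then there are $\delta>0$ and $C>0$ such that, for each
$t\in(0,\Tm)$,
\begin{equation}\label{eq-z}
z_t\le\Delta z+2\nabla w\cdot\nabla z-\delta\big(u^2+|\Delta w|^2\big)
+Cz+2a\nabla w\cdot\nabla k\qquad\text{a.e.\ in }\Om.
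\end{equation}
\end{lemma}

\begin{proof}
Let $\cL:=\partial_t-\Delta-2\nabla w\cdot\nabla$. From the $u$-equation, from
\eqref{eq-w}, and from the identity
$2\nabla w\cdot\nabla\Delta w=\Delta|\nabla w|^2-2|D^2w|^2$, we obtain
\begin{align*}
\cL u&=-(\chi+2)\nabla w\cdot\nabla u-\chi u\Delta w-\mu u^2-uv+ru+h_1,\\
\cL|\nabla w|^2&=2\nabla w\cdot\nabla u-2|D^2w|^2+2\nabla w\cdot\nabla k.
\end{align*}
Since $2a=\chi+2$, the terms with $\nabla w\cdot\nabla u$ cancel in $\cL z$.
Using $|D^2w|^2\ge\frac1n|\Delta w|^2$ and $-uv+ru+h_1\le Cz$, we find
\[
\cL z\le-\Big(\frac{\chi+2}n|\Delta w|^2+\chi u\Delta w+\mu u^2\Big)
+Cz+2a\nabla w\cdot\nabla k.
\]
The bracket is a quadratic form in $(\Delta w,u)$. It is positive definite
exactly when $\chi^2<4\mu\frac{\chi+2}n$, which is \eqref{eq-mu}.
\end{proof}

We now test \eqref{eq-z} with $pv^2z^{p-1}$. Note that $\delta$ depends only
on $\chi$, $\mu$ and $n$.

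\begin{lemma}\label{le-Lp}
Assume \eqref{eq-mu} and \eqref{eq-alt}, and let $p\ge\max\{4,18a/\delta\}$.
Then there is $C>0$ such that
\[
\int_\Om z^p(\cdot,t)\le C\qquad\text{for all }t\in(0,\Tm).
\]
\end{lemma}

\begin{proof}
Write $\rho:=v^2z^p$ and $X:=p\nabla z/z$, so that
\[
\rho_t=2\rho w_t+p\frac\rho z\,z_t,\qquad
\nabla\rho=\rho\,(X+2\nabla w),\qquad
\nabla\frac\rho z=\frac\rho z\Big(\frac{p-1}pX+2\nabla w\Big).
\]
We integrate by parts three times. First, \eqref{eq-w} and $k\le C$ give
\begin{equation}\label{eq-1}
2\int_\Om\rho w_t\le\int_\Om\rho\,\big(-2X\cdot\nabla w-2|\nabla w|^2+2u+C\big).
\end{equation}
Second, $\partial_\nu z=a\,\partial_\nu|\nabla w|^2\le Cz$ on $\partial\Om$ by
\eqref{eq-curv}. Together with the trace inequality
$\int_{\partial\Om}\rho\le C\int_\Om(\rho+|\nabla\rho|)$, this gives
\begin{equation}\label{eq-2}
\begin{aligned}
p\int_\Om\frac\rho z\,(\Delta z+2\nabla w\cdot\nabla z)
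&=-\frac{p-1}p\int_\Om\rho|X|^2+p\int_{\partial\Om}\frac\rho z\,\partial_\nu z\\
&\le-\frac34\int_\Om\rho|X|^2+C\int_\Om\rho\,\big(1+|X|+|\nabla w|\big).
\end{aligned}
\end{equation}
Third, $k$ is bounded, and both $|\nabla w|$ and $|\nabla w|^2$ are at most
$z$. Therefore
\begin{equation}\label{eq-3}
\begin{aligned}
\int_\Om\frac\rho z\,\nabla w\cdot\nabla k
&=-\int_\Om k\,\frac\rho z\Big(\Delta w+\frac{p-1}pX\cdot\nabla w+2|\nabla w|^2\Big)\\
&\le C\int_\Om\rho\,\Big(\frac{|\Delta w|}z+|X|+1\Big).
\end{aligned}
\end{equation}
Combining \eqref{eq-z}--\eqref{eq-3} with
$-2X\cdot\nabla w\le\frac23|X|^2+\frac32|\nabla w|^2$, we arrive at
\begin{align*}
\frac d{dt}\int_\Om\rho
&\le\int_\Om\rho\,\Big\{-\frac{|X|^2}{12}-\frac{|\nabla w|^2}2
 -p\delta\,\frac{u^2+|\Delta w|^2}z+2u
 +C\Big(1+|X|+|\nabla w|+\frac{|\Delta w|}z\Big)\Big\}\\
&\le\int_\Om\rho\,\Big\{-\frac{|\nabla w|^2}4-p\delta\,\frac{u^2}z+2u+C\Big\}.
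\end{align*}
In the last step, the terms linear in $|X|$, $|\nabla w|$ and $|\Delta w|$ were
absorbed by the corresponding squares, using Young's inequality and $z\ge1$.
Since $p\delta\ge18a$ and $a\ge1$, we have
\[
3u\le p\delta\,\frac{u^2}z+\frac{9z}{4p\delta}\le p\delta\,\frac{u^2}z+\frac z{8a}
\qquad\text{and}\qquad
u+\frac{|\nabla w|^2}4\ge\frac{z-1}{4a}.
\]
It follows that
\[
\frac d{dt}\int_\Om\rho+\int_\Om\rho\le\int_\Om v^2z^p\Big(C-\frac z{8a}\Big).
\]
Choose $K>0$ such that $y^p(C-\frac y{8a})\le K-y$ for all $y\ge0$. Since
$v^2z\ge|\nabla v|^2$, we conclude that
\[
\frac d{dt}\int_\Om\rho+\int_\Om\rho
\le K\int_\Om v^2-\int_\Om|\nabla v|^2\le C\Big(\int_\Om v\Big)^2\le C.
\]
Here we used Ehrling's lemma for
$W^{1,2}(\Om)\Subset L^2(\Om)\subset L^1(\Om)$, and then Lemma \ref{le-basic}.
By Lemma \ref{le-local}, $\rho$ is bounded near $t=0$. Thus $\int_\Om\rho$ is
bounded on $(0,\Tm)$, and the claim follows from $\rho\ge\eta^2z^p$.
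\end{proof}

\subsection{Global existence and boundedness above the threshold}

Lemma \ref{le-Lp} controls the whole taxis flux $u\nabla w$ in a space $L^m$
with $m>n$. One application of \eqref{eq-sg} to each equation therefore
finishes the proof.

\begin{proof}[Proof of Theorem \ref{th-main}]
Assume \eqref{eq-alt}. Fix $p\ge\max\{2n,18a/\delta\}$ and put
$m:=\frac{2p}3>n$. Each of $u$, $|\nabla w|$ and $u|\nabla w|$ is at most
$z^{3/2}$, so Lemma \ref{le-Lp} gives
\[
\|u\|_{L^m}+\|\nabla w\|_{L^m}+\|u\nabla w\|_{L^m}\le C\qquad\text{on }(0,\Tm).
\]
As in \cite{Le}, an embedding now bounds $v$. Indeed, Morrey's inequality gives
$\max_{\Omb}w-\min_{\Omb}w\le C\|\nabla w\|_{L^m}\le C$, and hence
\[
\max_{\Omb}v\le C\min_{\Omb}v\le\frac C{|\Om|}\int_\Om v\le C.
\]
In particular $\|uv+h_2\|_{L^m}\le C$. Since the semigroup preserves order and
$-uv-\mu u^2\le0$, we also have
\[
0<u(\cdot,t)\le e^{t(\Delta-1)}u_0+\int_0^te^{(t-s)(\Delta-1)}
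\big\{-\chi\nabla\cdot(u\nabla w)+(r+1)u+h_1\big\}(\cdot,s)\,ds.
\]
Applying \eqref{eq-sg} to this inequality and to \eqref{eq-duh}, we obtain
\begin{equation}\label{eq-final}
\|u(\cdot,t)\|_{L^\infty}+\|v(\cdot,t)\|_{W^{1,\infty}}
\le C+C\int_0^\infty(1+\sigma^{-\theta})e^{-\sigma}\,d\sigma<\infty
\qquad\text{for all }t\in(0,\Tm).
\end{equation}

If $\Tm$ were finite, then \eqref{eq-alt} would hold, and \eqref{eq-final}
would contradict \eqref{eq-ext}. So the solution of Lemma \ref{le-local} is
global. If \eqref{eq-h2} holds, then so does \eqref{eq-alt}, and
\eqref{eq-bound} follows from \eqref{eq-final} and $v\ge\eta$.
\end{proof}

\begin{remark}\label{rem-compare}
We verify the comparison stated in (R1); it plays no part in the proof above.
The threshold defined in \cite[Lemma 2.10]{LX} is
\[
\mu_{\rm LX}=\inf\Big\{\frac2p\,(B_1+B_2+B_3+s):\
p>\frac n2,\ \ p\le q<2p-1\Big\},\qquad s:=2p-q>1.
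\]
Here $B_1>0$, and the other two constants of \cite{LX} can be written as
\begin{align*}
B_2&=\frac{((2p-1)q)^{p+1}}{p+1}\Big(\frac{(p+1)D}{2p}\Big)^{-p}
 =\max_{y\ge0}\Big\{(2p-1)q\,y^p-\frac D2\,y^{p+1}\Big\},\\
B_3&=\frac p{p+1}\big((p+1)D\big)^{-\frac1p}A^{\frac{p+1}p}
 =\max_{y\ge0}\big\{Ay-Dy^{p+1}\big\},
\end{align*}
where, for a certain $\beta>\frac p{2q+1}$,
\[
A=ps\chi+\frac{p\,[\chi(p-1)-2s]^2}{2(p-1)},\qquad
D=\frac{p(s-1)}{2(q+1)}\cdot\frac{(2q+1)\beta-p}{n\beta+4p\beta^2}.
\]
Since $s-1<q+1$ and $(2q+1)\beta-p<4p\beta-p\le4p\beta^2$, we have
$D\le\frac p2$. Taking $y=1$ in both maxima gives
$B_2+B_3\ge A+(2p-1)q-\frac{3p}4\ge A$. Moreover,
\[
\frac{2A}p\ge2\chi\qquad\text{and}\qquad
\frac{2A}p=\frac34(p-1)\chi^2+\frac{[\chi(p-1)-4s]^2}{4(p-1)}
\ge\frac34(p-1)\chi^2.
\]
As $n<2p$, it follows that
\[
\mu_0<\frac{p\chi^2}{2(\chi+2)}\le\frac{(p-1)\chi^2}4+\frac\chi2
\le\Big(\frac13+\frac14\Big)\frac{2A}p.
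\]
Taking the infimum over $p$ and $q$ yields $\mu_0\le\frac7{12}\mu_{\rm LX}$ for
all $\chi>0$ and $n\ge2$.
\end{remark}

\end{document}
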